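\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title{Spontaneous excitation of an accelerated multilevel atom in multipole
coupling to an arbitrary scalar field: exact rates and sharp bounds on the
anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a uniformly accelerated multilevel atom weakly coupled, through
multipole moments of any order, to a free or interacting scalar field in
$d\geq4$ spacetime dimensions. The contributions of vacuum fluctuations and
radiation reaction to the rate of change of its energy are obtained for all
multipoles, in closed form if the field is scale invariant. The known factor
of four between longitudinal and transverse dipoles turns out to be the
equality case of an inequality valid for every field. At vanishing energy gap
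the ratio of the two dipole rates is at least $d$, every higher multipole
obeys a corresponding explicit bound, and only the free massless two-point
function attains any of these bounds. At a finite gap the anisotropy can be
reversed, but only to a limited extent. In four dimensions the possible values
of the dipole ratio, over all fields, accelerations and gaps, are exactly the
numbers greater than a constant $c_*\approx0.61$ determined by the Airy
function. For an electric dipole coupled to a general field strength, the
ratio at vanishing gap is at least $(d-2)^2/d$, so that isotropy singles out
the free Maxwell two-point function in four dimensions.
\end{abstract}

\maketitle

\section{Introduction}

A uniformly accelerated atom can leave its ground state although the
surrounding field is in the vacuum. This is the Unruh effect \cite{Unruh}. The
symmetric operator ordering of Dalibard, Dupont-Roc and Cohen-Tannoudji (DDC)
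\cite{DDC} divides the change of the atomic energy between vacuum fluctuations
and radiation reaction. Audretsch and M\"uller \cite{AM} used it to show, for
a monopole coupled to a massless scalar field, that the excitation arises
because the two parts no longer cancel. The ratio of upward to downward
transition rates is known to be thermal for interacting fields as well
\cite{BW}. The rates themselves depend on the field and on the orientation of
the atom, and the extent to which the Unruh bath is isotropic has long been
discussed \cite{HDP,GO,Takagi,Kolekar}.

For a dipole coupled to the gradient of a scalar field \cite{Hinton,Takagi},
the DDC analysis was carried out by Zhu, Yu and Zhu \cite{ZYZ}. They
considered the free massless field in four dimensions and found that, at
acceleration $a$ and transition frequency $\omega$, both contributions carry
the factors
\begin{equation}
f_\parallel=1+\frac{4a^2}{\omega^2}\;,\qquad
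f_\perp=1+\frac{a^2}{\omega^2}\label{old}
\end{equation}
for polarization along and across the acceleration. They contrasted this with
the isotropic rates of an electric dipole \cite{ZYL}. In view of Takagi's
results on the free Maxwell field \cite{Takagi}, they suggested that the
latter isotropy is special to four dimensions. Later work has treated the
late-time state of derivative-coupled detectors \cite{Moustos}, a dipole
coupled to a free massive scalar field \cite{Jenkinson}, a quadrupole coupled
to gravitons \cite{CHY}, and electric and magnetic dipoles in circular motion
\cite{Janson}. Each of these studies concerns a given free field and a
multipole of low order. General mass spectra have been considered for monopole
detectors \cite{Alkofer}. For the stress tensor, isotropy in Rindler space has
recently been related to a spectral sum rule \cite{PT}.

It is then natural to ask which features of Eq.~(\ref{old}) belong to the
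model and which hold in every quantum field theory. We address this question
by allowing any multipole order, any dimension $d\geq4$ and any scalar field
with a K\"all\'en--Lehmann representation \cite{KL}. The rates are given by
Eqs.~(\ref{VF}), (\ref{RR}) and (\ref{master}). From them we derive sharp
bounds on the anisotropy that do not depend on the field:
Eq.~(\ref{bound0}) for all multipoles at vanishing gap, and
Eq.~(\ref{boundAiry}) for the dipole at all gaps. The electromagnetic
counterpart is Eq.~(\ref{boundEM}). To our knowledge, neither the general
multipole formula nor these bounds have been given before. As in
Ref.~\cite{ZYZ}, we work at long times and to second order in the atom--field
coupling. No expansion is made in the self-interaction of the field.

\section{Interaction between a multilevel atom and the derivatives of a
general scalar field}

We set $\hbar=c=1$, use the signature $(-,+,\dots,+)$, and write
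$\alpha=(d-2)/2\geq1$. The symbol $(z)_r$ stands for $z(z+1)\cdots(z+r-1)$.
The nonrotating proper frame of the atom has coordinates $\tau$ and
$X=(X_1,X_\perp)\in\mathbb{R}^{d-1}$, related to inertial ones by
\begin{equation}
x(\tau,X)=\Big((a^{-1}+X_1)\sinh a\tau,\ (a^{-1}+X_1)\cosh a\tau,\
X_\perp\Big)\;.
\end{equation}
The atom sits at $X=0$ and has the Hamiltonian
$H_A=\sum_n\omega_n|n\rangle\langle n|$. It is coupled to the field by
\begin{equation}
H_I(\tau)=\sum_\beta q_\beta(\tau)\,O_\beta(\tau)\;,\qquad
O_\beta(\tau)=P_\beta(\nabla_X)\,\phi(x(\tau,X))\Big|_{X=0}\;.
\end{equation}
The sum is finite, the $q_\beta$ are Hermitian atomic operators, and the
$P_\beta$ are real harmonic polynomials. This is the usual expansion in
symmetric traceless multipoles. The model of Ref.~\cite{ZYZ} has $P_i=X_i$ and
$q_i=-er_i$. A transition $b\to c$ is described by its frequency and by one
harmonic polynomial,
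\begin{equation}
\omega_{bc}=\omega_b-\omega_c\;,\qquad
Q_{bc}=\sum_\beta\langle b|q_\beta|c\rangle P_\beta\;.
\end{equation}
We measure its strength with the Fischer inner product
$(P,Q)=\bar P(\nabla)Q|_{X=0}$. This product is rotation invariant, the
monomials are orthogonal with $\|X^\gamma\|^2=\gamma!$, and multiplication by
$X_i$ is adjoint to $\partial_i$. For a dipole,
$\|Q_{bc}\|^2=e^2|\langle b|\mathbf{r}|c\rangle|^2$.

The field $\phi$ is Hermitian, has zero vacuum expectation value, and may be
interacting or composite. We assume only that its two-point function, as a
function of the squared interval $s$, has the K\"all\'en--Lehmann form
\begin{equation}
W(s)=\int d\rho(m^2)\,w_m(s)\;,\qquad
w_m(s)=\frac{1}{(2\pi)^{d/2}}\Big(\frac{m}{\sqrt s}\Big)^{\alpha}
K_\alpha(m\sqrt s)\;,\label{KL}
\end{equation}
where $\rho\neq0$ is a positive, polynomially bounded measure on $[0,\infty)$
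and $w_0$ is defined as the limit $m\to0$. This holds for every nontrivial
scalar Wightman field. We say that $W$ is \emph{free massless} when $\rho$ is
concentrated at $m=0$.

It is convenient to introduce
\begin{equation}
D=s\frac{d}{ds}\;,\qquad W_k=\Big(-2\frac{d}{ds}\Big)^kW\;.
\end{equation}
The function $W_k$ is given by Eq.~(\ref{KL}) with $\alpha$ replaced by
$\alpha+k$ in the power and in the Bessel function. For $s>0$ we may also use
$w_m=\int_0^\infty dt\,(4\pi t)^{-d/2}e^{-s/(4t)-m^2t}$. Differentiating and
substituting $t=sv$ gives
\begin{equation}
W_k=s^{-\alpha-k}g_k(s)\;,\qquad
g_k(s)=\int d\rho(m^2)\int_0^\infty
\frac{dv\;e^{-1/(4v)}}{(4\pi v)^{d/2}(2v)^k}\,e^{-m^2vs}\;.
\end{equation}
Therefore
\begin{equation}
g_k>0\;,\qquad(-1)^ng_k^{(n)}\geq0\quad(n\geq1)\;.\label{CM}
\end{equation}
These derivatives all vanish if $W$ is free massless. Otherwise all the
inequalities are strict.

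\section{The contributions of vacuum fluctuations and radiation reaction for
arbitrary multipoles}

Let the field be initially in the vacuum and the atom in the state
$|b\rangle$. With $u=\tau-\tau'$, the squared interval between $x(\tau,X)$ and
$x(\tau',X')$ is
\begin{equation}
\sigma=s\,(1+aX_1)(1+aX_1')+|X-X'|^2\;,\qquad
s=-\frac{4}{a^2}\sinh^2\frac{au}{2}\;.\label{sigma}
\end{equation}
The correlation functions of the field in the absence of the atom are
\begin{equation}
G_{\beta\beta'}(u)=\langle0|O_\beta(\tau)O_{\beta'}(\tau')|0\rangle
=P_\beta(\nabla)P_{\beta'}(\nabla')W(\sigma)\Big|_{X=X'=0}\;.
\end{equation}
Here $u$ is understood as $u-i\epsilon$, and $\epsilon\to0$ after integration.
Since $\sigma$ is symmetric in $X$ and $X'$, the matrix $G_{\beta\beta'}$ is
symmetric.

The DDC formulas \cite{DDC,AM,ZYZ} read, at long times,
\begin{align}
\Big\langle\frac{dH_A}{d\tau}\Big\rangle_{VF}
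&=2i\sum_{\beta\beta'}\int_0^\infty du\;
C^F_{\beta\beta'}(u)\,\frac{d}{du}\chi^A_{\beta\beta'}(u)\;,\\
\Big\langle\frac{dH_A}{d\tau}\Big\rangle_{RR}
&=2i\sum_{\beta\beta'}\int_0^\infty du\;
\chi^F_{\beta\beta'}(u)\,\frac{d}{du}C^A_{\beta\beta'}(u)\;,
\end{align}
with $C^F=\frac12[G(u)+G(-u)]$ and $\chi^F=\frac12[G(u)-G(-u)]$. They come
from an expansion in $H_I$ alone, so they apply to an interacting field too.
Only the symmetric parts of the atomic functions $C^A$ and $\chi^A$
contribute. These are
$\sum_c\operatorname{Re}(\langle b|q_\beta|c\rangle\langle
c|q_{\beta'}|b\rangle)$ times $\cos\omega_{bc}u$ and $i\sin\omega_{bc}u$,
respectively. The transition $b\to c$ thus contributes
$-\frac12\omega[R_Q(\omega)\pm R_Q(-\omega)]$, with the upper sign for vacuum
fluctuations, where $\omega=\omega_{bc}$, $Q=Q_{bc}$ and
\begin{equation}
R_Q(\omega)=\int_{-\infty}^{\infty}du\,e^{i\omega u}G_Q(u)\;,\qquad
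G_Q=Q(\nabla)\bar Q(\nabla')W(\sigma)\Big|_{X=X'=0}\;.
\end{equation}
The quantity $R_Q(\omega)$ is the transition rate.

We now evaluate $G_Q$. Because $Q$ is harmonic,
$Q(\nabla)(|X|^2h)|_0=(\nabla^2Q)(\nabla)h|_0=0$ for every smooth $h$. We may
therefore drop $|X|^2$ and $|X'|^2$ from $\sigma$. The Taylor series of what
remains of $W(\sigma)$ is
\begin{equation}
\sum_{k,r,r'\geq0}\frac{(X\cdot X')^k}{k!}\,(aX_1)^r(aX_1')^{r'}
\binom{D}{r}\binom{D}{r'}W_k(s)\;,\qquad
\binom{D}{r}=\frac{s^r}{r!}\frac{d^r}{ds^r}\;.
\end{equation}
We have $(X\cdot X')^k/k!=\sum_{|\gamma|=k}X^\gamma X'^\gamma/\gamma!$.
Moreover, $Q(\nabla)(X_1^rX^\gamma)|_0$ is $\gamma!$ times the coefficient of
$X^\gamma$ in $\partial_1^rQ$. Denoting by $Q_\ell$ the part of $Q$ of degree
$\ell$, we get the finite sum
\begin{equation}
G_Q=\sum_{k,r,r'}a^{r+r'}
\big(\partial_1^{r'}Q_{k+r'},\,\partial_1^{r}Q_{k+r}\big)
\binom{D}{r}\binom{D}{r'}W_k(s)\;.\label{GQ}
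\end{equation}

The Fourier transform is taken by the usual shift of contour \cite{Takagi}. In
a closed substrip of $-2\pi/a<\operatorname{Im}u<0$, the real part of
$\sqrt s=(2i/a)\sinh(au/2)$ has a positive lower bound, and its argument stays
away from $\pm\pi/2$. From $|K_p(z)|\leq K_p(\operatorname{Re}z)$ and
$DW_k=-sW_{k+1}/2$ it follows that $D^nW_k$ is analytic there and
\begin{equation}
D^nW_k=O(|s|^{-\alpha-k})\;.\label{decay}
\end{equation}
We can thus move the contour to $\operatorname{Im}u=-\pi/a$, where $s$ is
positive. With the notation
\begin{equation}
\I_\omega[V]=\int_{-\infty}^\infty du\,\cos(\omega u)\,
V\Big(\frac{4}{a^2}\cosh^2\frac{au}{2}\Big)\;,\label{I}
\end{equation}
we find $R_Q(\omega)=e^{\pi\omega/a}S_Q(\omega)$, where $S_Q$ is the even
function
\begin{equation}
S_Q(\omega)=\sum_{k,r,r'}a^{r+r'}
\big(\partial_1^{r'}Q_{k+r'},\,\partial_1^{r}Q_{k+r}\big)\;
\I_\omega\Big[\binom{D}{r}\binom{D}{r'}W_k\Big]\;.\label{master}
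\end{equation}
The two contributions are then
\begin{align}
\Big\langle\frac{dH_A}{d\tau}\Big\rangle_{VF}
&=-\sum_c\omega_{bc}\cosh\frac{\pi\omega_{bc}}{a}\;
S_{Q_{bc}}(\omega_{bc})\;,\label{VF}\\
\Big\langle\frac{dH_A}{d\tau}\Big\rangle_{RR}
&=-\sum_c\omega_{bc}\sinh\frac{\pi\omega_{bc}}{a}\;
S_{Q_{bc}}(\omega_{bc})\;.\label{RR}
\end{align}
These expressions include the interference between multipoles of different
order. The orientation of the atom enters only through $S_Q$. Hence a ratio of
two values of $S$ at the same frequency is at once a ratio of excitation
rates, of emission rates, and of either DDC contribution.

For a transition of a single order $\ell$, Eq.~(\ref{master}) can be
diagonalized. Under rotations and reflections of $X_\perp$, the harmonic
polynomials of degree $\ell$ split into orthogonal spaces
$\mathcal H_{\ell j}$, $j=0,\dots,\ell$, with elements
\begin{equation}
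Q=Y_j(X_\perp)\big(X_1^{p}+\text{const}\cdot X_1^{p-2}|X_\perp|^2
+\cdots\big)\;,\qquad p=\ell-j\;.
\end{equation}
Here $Y_j$ is harmonic and homogeneous of degree $j$, and the remaining
coefficients are fixed by $\nabla^2Q=0$. In four dimensions $j$ is the
absolute value of the magnetic quantum number about the direction of
acceleration.

The derivative $\partial_1$ maps $\mathcal H_{\ell j}$ into
$\mathcal H_{\ell-1,j}$ and annihilates $\mathcal H_{\ell\ell}$. Its adjoint
on harmonic polynomials is the harmonic part of multiplication by $X_1$,
\begin{equation}
\partial_1^\dagger P=X_1P-\frac{|X|^2\,\partial_1P}{2\ell+d-5}\;,\qquad
\deg P=\ell-1\;.
\end{equation}
Comparing the coefficients of $Y_jX_1^p$, we see that
$\partial_1^\dagger\partial_1$ acts on $\mathcal H_{\ell j}$ as the number
\begin{equation}
\lambda_{\ell j}=p-\frac{p(p-1)}{2\ell+d-5}
=\frac{(\ell-j)(\ell+j+d-4)}{2\ell+d-5}\;.
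\end{equation}
So if $Q=\sum_jQ^{(j)}$ with $Q^{(j)}\in\mathcal H_{\ell j}$, then
$S_Q=\sum_j\|Q^{(j)}\|^2S_{\ell j}$, where
\begin{equation}
S_{\ell j}(\omega)=\sum_{r=0}^{\ell-j}a^{2r}\Lambda_{\ell j}^{(r)}\,
\I_\omega\Big[\binom{D}{r}^{2}W_{\ell-r}\Big]\;,\qquad
\Lambda_{\ell j}^{(r)}=\prod_{n=0}^{r-1}\lambda_{\ell-n,j}\;.\label{Slj}
\end{equation}
In particular, a purely transverse multipole has
$S_{\ell\ell}=\I_\omega[W_\ell]$. For the dipole we write
\begin{equation}
S_\perp=S_{11}=\I_\omega[W_1]\;,\qquad
S_\parallel=S_{10}=S_\perp+a^2\,\I_\omega[D^2W]\;.\label{dipole}
\end{equation}

\section{Spontaneous excitation in a scale-invariant field}

We first apply these formulas to $W=Cs^{-\Delta}$ with $C>0$. The value
$\Delta=\alpha$ gives the free massless field, while $\Delta>\alpha$ covers
scalar operators of interacting conformal theories. We have
$W_k=C\,2^k(\Delta)_ks^{-\Delta-k}$, and Euler's beta integral gives
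$\I_\omega[s^{-p}]=a^{2p-1}|\Gamma(p+i\omega/a)|^2/\Gamma(2p)$. With
$k=\ell-r$, Eq.~(\ref{Slj}) becomes
\begin{equation}
S_{\ell j}(\omega)=Ca^{2\Delta+2\ell-1}\sum_{r=0}^{\ell-j}
\Lambda_{\ell j}^{(r)}\Big[\frac{(\Delta+k)_r}{r!}\Big]^2\,2^k(\Delta)_k\,
\frac{|\Gamma(\Delta+k+i\omega/a)|^2}{\Gamma(2\Delta+2k)}\;.\label{scale}
\end{equation}
Every term is positive, and $\lambda_{\ell j}$ decreases strictly with $j$.
Therefore
\begin{equation}
S_{\ell0}>S_{\ell1}>\dots>S_{\ell\ell}\label{order}
\end{equation}
at every frequency. For the dipole,
\begin{equation}
\frac{S_\parallel}{S_\perp}
=\frac{\omega^2+(2\Delta+2)\Delta^2a^2}{\omega^2+\Delta^2a^2}\;.
\label{scaledipole}
\end{equation}
The free massless field has $2\Delta+2=d$. The number four in Eq.~(\ref{old})
is thus the dimension of spacetime.

For the free massless field in four dimensions, $\Delta=1$ and $C=1/(4\pi^2)$.
Using
$|\Gamma(1+k+i\nu)|^2=(\pi\nu/\sinh\pi\nu)\prod_{n=1}^k(\nu^2+n^2)$, we obtain
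\begin{equation}
S_{\ell j}=\frac{\omega^{2\ell+1}f_{\ell j}}
{4\pi(2\ell+1)!!\,\sinh(\pi\omega/a)}\;,
\end{equation}
where
\begin{equation}
f_{\ell j}=\sum_{r=0}^{\ell-j}\frac{2\ell+1}{2\ell-2r+1}
\binom{\ell-j}{r}\binom{\ell+j}{r}
\Big[\frac{\ell!}{(\ell-r)!}\Big]^2\frac{a^{2r}}{\omega^{2r}}
\prod_{n=1}^{\ell-r}\Big(1+\frac{n^2a^2}{\omega^2}\Big)\;.
\end{equation}
For a coupling of order $\ell$, the sum of Eqs.~(\ref{VF}) and (\ref{RR}) is
\begin{align}
\Big\langle\frac{dH_A}{d\tau}\Big\rangle_{tot}
={}&-\sum_{\omega_{bc}>0}\sum_j
\frac{\|Q_{bc}^{(j)}\|^2\,\omega_{bc}^{2\ell+2}f_{\ell j}}{2\pi(2\ell+1)!!}
\Big(1+\frac{1}{e^{2\pi\omega_{bc}/a}-1}\Big)\nonumber\\
&+\sum_{\omega_{bc}<0}\sum_j
\frac{\|Q_{bc}^{(j)}\|^2\,\omega_{bc}^{2\ell+2}f_{\ell j}}{2\pi(2\ell+1)!!}\,
\frac{1}{e^{2\pi|\omega_{bc}|/a}-1}\;.
\end{align}
For $\ell=1$ this is the total rate of Ref.~\cite{ZYZ}, including its
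normalization. For a quadrupole,
\begin{equation}
f_{22}=1+\frac{5a^2}{\omega^2}+\frac{4a^4}{\omega^4}\;,\quad
f_{21}=1+\frac{25a^2}{\omega^2}+\frac{24a^4}{\omega^4}\;,\quad
f_{20}=1+\frac{95a^2}{3\omega^2}+\frac{152a^4}{3\omega^4}\;.
\end{equation}
The transverse factor $f_{22}$ coincides with the factor found for gravitons
\cite{CHY}, just as $f_{11}$ coincides with the one for photons \cite{ZYL}.

\section{Anisotropy of all multipoles in an arbitrary field at vanishing gap}

We now return to a general measure $\rho$ and set $\omega=0$. The number
$S_Q(0)$ is the common limit of the excitation and emission rates when the gap
closes at fixed acceleration.

On the curve $s=(4/a^2)\cosh^2(au/2)$ that appears in Eq.~(\ref{I}),
\begin{equation}
\Big(\frac{ds}{du}\Big)^2=s\,(a^2s-4)\;,\qquad
\frac{d^2s}{du^2}=a^2s-2\;.\label{curve}
\end{equation}
It follows that $\frac{d}{du}\big(V\frac{ds}{du}\big)=a^2s(D+1)V-(4D+2)V$.
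Integration over $u$ gives
\begin{equation}
a^2\,\I_0[s(D+1)V]=4\,\I_0[(D+\tfrac12)V]\;,\label{parts}
\end{equation}
provided $V$ and $DV$ are $O(s^{-2})$ at infinity. By Eq.~(\ref{decay}) and
$\alpha\geq1$, this condition holds in each use below.

Since $\frac{d^r}{ds^r}s^r=(D+1)_r$ as an operator, the function in the $r$th
term of Eq.~(\ref{Slj}) is
\begin{equation}
\binom{D}{r}^{2}W_{\ell-r}=\frac{(-1/2)^r}{(r!)^2}\,s^r(D+1)_rW_\ell\;.
\end{equation}
We also have $s^r(D+1)_r=s(D+1)\,s^{r-1}(D+1)_{r-1}$. Under $a^2\I_0$,
Eq.~(\ref{parts}) therefore replaces this operator by
$4s^{r-1}(D+1)_{r-1}(D+r-\frac12)$. After $r$ such steps,
\begin{equation}
a^{2r}\,\I_0\Big[\binom{D}{r}^{2}W_{\ell-r}\Big]
=\frac{2^r}{(r!)^2}\,\I_0\big[(-1)^r(D+\tfrac12)_rW_\ell\big]\;.
\label{reduced}
\end{equation}

Now $(D+\frac12)_r=s^{1/2}\frac{d^r}{ds^r}s^{r-1/2}$. Put
$\kappa=\alpha+\ell-r+\frac12>0$. The Leibniz rule and Eq.~(\ref{CM}) give
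\begin{equation}
(-1)^r(D+\tfrac12)_rW_\ell
=s^{-\alpha-\ell}\sum_{n=0}^r\binom rn(\kappa)_{r-n}\,(-s)^ng_\ell^{(n)}
\;\geq\;(\kappa)_r\,W_\ell\;.\label{leibniz}
\end{equation}
For $r\geq1$ this is an equality if $W$ is free massless, and it is strict at
every $s>0$ otherwise. The functional $\I_0$ has a positive weight, so the
inequality can be inserted in Eqs.~(\ref{reduced}) and (\ref{Slj}). The
product $2^r(\kappa)_r=\prod_{n=0}^{r-1}(2\ell+d-3-2n)$ telescopes against the
denominators in $\Lambda^{(r)}_{\ell j}$. We conclude that, \emph{for every
field of the form (\ref{KL}), every $a>0$ and all $0\leq j<\ell$,}
\begin{equation}
\frac{S_{\ell j}(0)}{S_{\ell\ell}(0)}\;\geq\;N_{\ell j}
=\sum_{r=0}^{\ell-j}\frac{2\ell+d-3}{2\ell-2r+d-3}
\binom{\ell-j}{r}\binom{\ell+j+d-4}{r}\;,\label{bound0}
\end{equation}
\emph{with equality if and only if $W$ is free massless.} Since every term of
Eq.~(\ref{Slj}) has been shown to be positive, the ordering (\ref{order}) also
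holds at $\omega=0$ for every field.

For the dipole $N_{10}=d$. In four dimensions the quadrupole has $N_{21}=6$
and $N_{20}=38/3$. Any spectral weight at nonzero mass, whether it comes from
a mass term or from an interaction, raises every one of these ratios.
Conversely, equality for one pair $(\ell,j)$ at one acceleration determines
the whole two-point function up to normalization.

\section{Anisotropy of a dipole in an arbitrary field at finite gap}

For $\omega\neq0$ the weight in $\I_\omega$ oscillates, and the preceding
argument does not apply. We begin instead with a sum rule. By
Eq.~(\ref{curve}),
\begin{equation}
\frac{d^2V}{du^2}=a^2D^2V-4sV''-2V'\;.\label{ddu}
\end{equation}
Take $V=w_m$, which obeys the Klein--Gordon equation
$4sw_m''+2d\,w_m'=m^2w_m$. Applying $\I_\omega$, integrating over the mass and
using Eq.~(\ref{dipole}), we find
\begin{equation}
S_\parallel(\omega)=d\,S_\perp(\omega)
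+\int d\rho(m^2)\,(m^2-\omega^2)\,\I_\omega[w_m]\;.\label{sumrule}
\end{equation}
The last factor is the familiar monopole response \cite{Takagi},
\begin{equation}
\I_\omega[w_m]=\frac{1}{\pi a}\int\frac{d^{d-2}k}{(2\pi)^{d-2}}\,
K_{i\omega/a}^2\Big(\frac{\sqrt{k^2+m^2}}{a}\Big)>0\;.\label{mono}
\end{equation}
To obtain it, one writes $w_m$ as the integral of
$K_0(\sqrt{(k^2+m^2)s})/(2\pi)$ over transverse momenta and uses
$K_{i\nu}^2(z)=2\int_0^\infty dt\,K_0(2z\cosh t)\cos2\nu t$ \cite{DLMF}. The
contribution of the mass $m$ to $S_\perp$ is the same integral with the square
of one component of $k$ inserted. Equations (\ref{sumrule}) and (\ref{mono})
show that $S_\parallel\geq d\,S_\perp$ persists as long as $|\omega|$ does not
exceed the lowest mass in the spectrum. We now determine how far the ratio can
fall at higher frequencies.

Take $d=4$ and a single mass $m>0$, and choose units with $a=1$. Put
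\begin{equation}
y=m^2=e^{2v}\;,\qquad\xi=\omega^2-y\;,\qquad\psi=K_{i\omega}(m)\;.
\end{equation}
The function $\psi$ is real. With a dot for $d/dv$, it satisfies
\begin{equation}
\ddot\psi=U\psi\;,\qquad U(v)=e^{2v}-\omega^2=-\xi\;.\label{bessel}
\end{equation}
By Eq.~(\ref{mono}), $\I_\omega[w_m]=M/(4\pi^2)$ and $S_\perp=T/(4\pi^2)$,
where $M=\int_y^\infty\psi^2dy'$ and $T=\frac12\int_y^\infty M\,dy'$. These
integrals are
\begin{equation}
M=\dot\psi^2+\xi\psi^2\;,\qquad
3T=\xi M-y\psi\dot\psi+M+y\psi^2\;.\label{MT}
\end{equation}
Indeed, the right-hand sides vanish at infinity, and by Eq.~(\ref{bessel})
their $v$ derivatives are $-2y\psi^2$ and $-3yM$. The sum rule becomes
\begin{equation}
\frac{S_\parallel}{S_\perp}=4-\frac{\xi M}{T}\;.\label{ratio}
\end{equation}
For $\xi\leq0$ this is at least four. For $\xi>0$ we need an upper bound on
$y\psi\dot\psi/(\xi M)$.

The bound will be expressed through the Airy function. For $z>0$, let
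$\Theta(z)$ be the continuous polar angle of the vector
$(\Ai(-z),\Ai'(-z)/\sqrt z)$, with $\Theta(0^+)=-\pi/2$. Define
\begin{equation}
q(z)=\frac{\Ai(-z)\Ai'(-z)}{2z\,[\Ai'(-z)^2+z\Ai(-z)^2]}
=\frac{\sin2\Theta(z)}{4z^{3/2}}\;,\qquad q_*=\max_{z>0}q(z)\;.\label{q}
\end{equation}
The function $q$ is negative near $z=0$, takes positive values because $\Ai$
oscillates, and tends to zero at infinity. Its maximum is therefore positive
and is attained at some $z_*$. The identity
\begin{equation}
3\int_{-z}^\infty\Ai'(t)^2dt
=z\,[\Ai'(-z)^2+z\Ai(-z)^2]-2\Ai(-z)\Ai'(-z)\;,
\end{equation}
which is checked by differentiation, shows that $q<1/4$. Thus $0<q_*<1/4$.

Fix a point $v_0$ at which $\xi_0=\omega^2-y_0>0$. The potential $U$ is
convex, so it lies above its tangent $U_0(v)=-\xi_0+2y_0(v-v_0)$. The decaying
solution for the tangent potential is
\begin{equation}
\psi_0(v)=\Ai(\zeta)\;,\qquad\zeta=\mu(v-v_0)-z_0\;,\qquad
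\mu=(2y_0)^{1/3}\;,\qquad z_0=\xi_0/\mu^2\;.
\end{equation}
We compare the two solutions by the classical method of Sturm and Pr\"ufer
\cite{Hartman}. Let $\theta$ and $\theta_0$ be the continuous polar angles of
$(\psi,\dot\psi/\sqrt{\xi_0})$ and $(\psi_0,\dot\psi_0/\sqrt{\xi_0})$. For
large $v$ both solutions are positive and decreasing, and there we take both
angles in $(-\pi/2,0)$. The first angle obeys
\begin{equation}
\sqrt{\xi_0}\;\dot\theta=U\cos^2\theta-\xi_0\sin^2\theta\;,\label{prufer}
\end{equation}
and the second obeys the same equation with $U_0$ in place of $U$.

The Wronskian $\dot\psi\psi_0-\psi\dot\psi_0$ vanishes at infinity, and its
derivative $(U-U_0)\psi\psi_0$ is positive for large $v$. Hence
$\theta<\theta_0$ for large $v$. If we had $\theta(v_0)\geq\theta_0(v_0)$,
then $U\geq U_0$ and Eq.~(\ref{prufer}) would give $\theta\geq\theta_0$ for
all $v\geq v_0$, a contradiction. Furthermore, $\dot\theta<0$ whenever
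$\theta=-\pi/2$. An angle at or below $-\pi/2$ could thus never return above
it, so $\theta>-\pi/2$ everywhere. Finally $\theta_0(v_0)=\Theta(z_0)$,
because a positive rescaling of the second component does not change the
quadrants through which $(\Ai,\Ai')$ passes. Altogether,
\begin{equation}
\Theta(0^+)<\theta(v_0)<\Theta(z_0)\;.
\end{equation}
By continuity, $\theta(v_0)=\Theta(z_1)$ for some $0<z_1<z_0$. If
$\psi\dot\psi>0$ at $v_0$, then $\sin2\theta(v_0)>0$, and at that point
\begin{equation}
\frac{y\psi\dot\psi}{\xi M}=\frac{\sin2\theta(v_0)}{4z_0^{3/2}}
<\frac{\sin2\Theta(z_1)}{4z_1^{3/2}}\leq q_*\;.
\end{equation}
If $\psi\dot\psi\leq0$, the same bound holds trivially. Equation (\ref{MT})
now gives $3T>(1-q_*)\xi M$, so the ratio (\ref{ratio}) exceeds
$4-3/(1-q_*)$.

This number lies between zero and one. By Eq.~(\ref{scaledipole}) the bound
therefore holds for $m=0$ as well, and it can be integrated against any
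$\rho$. It also extends to $d>4$, since $w_m(s)$ in $d$ dimensions is the
integral of the four-dimensional function of mass $\sqrt{m^2+k^2}$ with the
positive measure $d^{d-4}k/(2\pi)^{d-4}$. Thus, \emph{for every field of the
form (\ref{KL}), every $a>0$ and every real $\omega$,}
\begin{equation}
\frac{S_\parallel(\omega)}{S_\perp(\omega)}>c_*=\frac{1-4q_*}{1-q_*}\;,
\qquad0<c_*<1\;.\label{boundAiry}
\end{equation}
Tabulated values of the Airy function \cite{AS} give $z_*\approx1.6$,
$q_*\approx0.116$ and $c_*\approx0.61$. No step of the argument depends on
these digits.

It remains to show that $c_*$ is the best constant in four dimensions. Let
$y_0\to\infty$ and choose $\omega^2=y_0+z_*\mu^2$, so that $z_0=z_*$. In the
variable $\zeta$, Eq.~(\ref{bessel}) reads
\begin{equation}
\frac{d^2\psi}{d\zeta^2}
=\Big[\frac{\mu}{2}\big(e^{2(\zeta+z_*)/\mu}-1\big)-z_*\Big]\psi\;.
\end{equation}
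The bracket is at least $\zeta$, and it tends to $\zeta$ locally uniformly as
$\mu\to\infty$. On $\zeta\geq0$ the decaying solution is therefore positive
and decreasing. Normalize it to one at $\zeta=0$. Then $\psi$ and its second
derivative are uniformly bounded on $[0,1]$, and hence so is its first
derivative. Every limit of the initial data at $\zeta=0$ gives a solution of
Airy's equation that is bounded on $\zeta\geq0$. Consequently
$\psi\to\Ai(\zeta)/\Ai(0)$ locally uniformly, together with the first
derivative. At $v_0$, that is, at $\zeta=-z_*$, we get
\begin{equation}
\frac{y\psi\dot\psi}{\xi M}\to q_*\;,\qquad
0<\frac{M+y\psi^2}{\xi M}\leq\frac1\xi+\frac{y}{\xi^2}
=\frac{1}{z_*\mu^2}+\frac{1}{2z_*^2\mu}\to0\;.
\end{equation}
By Eqs.~(\ref{MT}) and (\ref{ratio}), $S_\parallel/S_\perp\to c_*$.

There is no upper bound. At $\omega=0$ and large $m$, the asymptotic form
$K_0^2(m)\sim\pi e^{-2m}/(2m)$ gives $M\sim\frac\pi2e^{-2m}$ and $T\sim mM/2$,
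so the ratio (\ref{ratio}) grows like $2m$. The ratio is continuous on the
connected set $m>0$, $\omega\in\mathbb R$. Hence \emph{in four dimensions the
set of all possible values of $S_\parallel/S_\perp$ is exactly
$(c_*,\infty)$.}

In particular, the preference for longitudinal polarization seen in
Eq.~(\ref{old}) can be reversed. With $a$ restored, the strongest reversal is
approached just above the threshold of a heavy field, at
$\omega^2=m^2+z_*(2m^2a)^{2/3}$ with $m\gg a$.

\section{Anisotropy of an electric dipole}

Finally we consider the coupling $-er_iE_i$, where $E_i$ is the electric part
of a field strength $F_{\mu\nu}$ in the frame of the atom. We take the
two-point function of $F$ to have the standard spectral form for a field
obeying the Bianchi identity. That is, it is computed from
$F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ and
$\langle A_\mu A_\nu\rangle=\eta_{\mu\nu}W$, with $W$ as in Eq.~(\ref{KL}).
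Gradient terms in $\langle A_\mu A_\nu\rangle$ drop out. This class contains
the Maxwell field, the Proca field, and a photon field with vacuum
polarization.

The correlations between different components $E_i$ vanish by reflection
symmetry in $X_\perp$. The longitudinal component is invariant under boosts
along the acceleration, and its correlation function is
$(\partial_x^2-\partial_t^2)W=4(sW')'$. For a transverse component one finds
$-d^2W/du^2-\cosh(au)\,W_1$, because the scalar product of the velocities at
the two times is $-\cosh au=a^2s/2-1$. Equations (\ref{VF}) and (\ref{RR})
therefore hold with
\begin{equation}
S^E_\parallel=-2\,\I_\omega[(D+1)W_1]\;,\qquad
S^E_\perp=\omega^2\,\I_\omega[W]
+\I_\omega\big[(\tfrac12a^2s-1)W_1\big]\;.\label{SE}
\end{equation}

Write $DW_1=-(\alpha+1)W_1-B$, where $B=-s^{-\alpha}g_1'\geq0$ by
Eq.~(\ref{CM}). Equation (\ref{parts}) with $V=W_1$ gives
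\begin{equation}
\alpha a^2\,\I_0[sW_1]=(4\alpha+2)\,\I_0[W_1]-\I_0[(a^2s-4)B]\;.
\end{equation}
It follows that
\begin{align}
S^E_\parallel(0)&=2\alpha\,\I_0[W_1]+2\,\I_0[B]\;,\\
S^E_\perp(0)&=\frac{\alpha+1}{\alpha}\,\I_0[W_1]
-\frac{1}{2\alpha}\,\I_0[(a^2s-4)B]\;.
\end{align}
On the curve of integration $a^2s\geq4$. Both integrals involving $B$ are thus
nonnegative, and $S^E_\perp(0)>0$ by Eq.~(\ref{SE}). Since
$2\alpha^2/(\alpha+1)=(d-2)^2/d$, we obtain
\begin{equation}
\frac{S^E_\parallel(0)}{S^E_\perp(0)}\geq\frac{(d-2)^2}{d}\;,\label{boundEM}
\end{equation}
\emph{with equality if and only if $W$ is free massless.} The right-hand side
equals one for $d=4$ and exceeds one for $d>4$.

In four dimensions the anisotropy has a simple form at every frequency.
Equations (\ref{SE}) and (\ref{ddu}) give
$S^E_\parallel-S^E_\perp=a^2\I_\omega[D(D+1)W]$. The product $sw_m$ depends
only on $m^2s$, so $D(D+1)w_m=y^2\partial_y^2w_m$. In units with $a=1$ we have
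$y^2\partial_y^2M=-y\psi\dot\psi$. Restoring $a$,
\begin{equation}
S^E_\parallel-S^E_\perp=-\frac{1}{4\pi^2}\int_{m>0}d\rho(m^2)\;m^3\,
K_{i\omega/a}(m/a)\,K'_{i\omega/a}(m/a)\;.
\end{equation}
The massless photon does not contribute, in agreement with Ref.~\cite{ZYL}.
Within the whole class, then, the rates of an electric dipole are isotropic at
all frequencies if and only if $d=4$ and the two-point function is that of the
free Maxwell field. This confirms the suggestion of Ref.~\cite{ZYZ} for
massive and interacting fields as well. By Eq.~(\ref{boundEM}), isotropy at
vanishing gap for a single acceleration already forces the conclusion.

\section{Conclusions}

We have obtained the contributions of vacuum fluctuations and radiation
reaction for a uniformly accelerated atom with arbitrary multipole couplings
to an arbitrary scalar field in $d\geq4$ dimensions. The result of
Ref.~\cite{ZYZ} is the case of a dipole and a free massless field in $d=4$.

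Its factor of four is the smallest value that the ratio of longitudinal to
transverse rates can take at vanishing gap in any four-dimensional theory. The
free massless field is extremal in the same way for every multipole order and
every dimension. At a finite gap the transverse dipole rate can exceed the
longitudinal one, but always by a factor smaller than $1/c_*$, and this
constant is optimal in four dimensions. For an electric dipole, isotropy
characterizes the free Maxwell two-point function in four dimensions. Thus
Lorentz invariance and spectral positivity, which fix the Unruh temperature,
also place sharp limits on how the rates depend on the orientation of the
atom.

The optimal constants at finite gap for higher multipoles, and for the dipole
in $d>4$, are not determined here.

\end{document}
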